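\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\def\D{\mathscr D}
\def\F{\mathscr F}
\def\H{\mathcal H}
\def\R{\mathbb R}
\def\S{\mathscr S}
\def\U{\mathscr U}
\def\e{\mathop{\mathrm{e}}\nolimits}
\def\d{\mathrm{d}}
\def\lone{\mathsf{L}^1}
\def\ltwo{\mathsf{L}^2}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\slim{\mathop{\hbox{\rm s-}\lim}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{{\Large\textbf{Time delay for dispersive systems:\\
a short proof via the asymptotic velocity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tiedra de Aldecoa's theorem on the existence of the usual and
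symmetrised time delays for scattering pairs $\{H_0=h(P),H\}$, and on their relation to the
Eisenbud-Wigner time delay. Both limits are read off from one expansion of the free sojourn
time over a half-line. This expansion follows from the correction of order $1/t$ to the
convergence of $Q/t$ to the velocity $h'(P)$. The proof uses Taylor's formula, Fourier
inversion and dominated convergence, and needs neither estimates of oscillatory integrals nor
the theory of smooth operators. It applies to every $h$ of class $C^2$ and to states in the
domain of $|Q|$, and it gives a necessary and sufficient condition for the usual time delay
to exist.
\end{abstract}

\section{Introduction and main results}\label{Intro}

The time delay of a scattering process can be defined by comparing sojourn times in large
regions, or by differentiating the scattering matrix with respect to the energy. For
Schr\"odinger operators the agreement of the two definitions is classical (see
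\cite{AC87,GT07,SM92} and their references). Tiedra de Aldecoa \cite{Tie09} extended it to
dispersive free Hamiltonians $h(P)$. This paper gives a simpler proof of his main theorem,
under weaker hypotheses.

Let $Q$ and $P=-i\nabla$ be the position and momentum operators in $\H:=\ltwo(X)$, where
$X:=\R^d$ and $d\ge1$. Let $H_0:=h(P)$ with $h:X\to\R$, and let $H$ be a selfadjoint operator
in $\H$ for which the wave operators $W_\pm$ exist and are complete. We write $S:=W_+^*W_-$.
Given an even Schwartz function $f$ with $f(0)=1$, and with $\R_\pm:=\{t\in\R\mid\pm t\ge0\}$,
put
\begin{align*}
T_r^\pm(\varphi)&:=\int_{\R_\pm}\d t\,
\big\langle\e^{-itH_0}\varphi,f(Q/r)\e^{-itH_0}\varphi\big\rangle,\\
T_r(\varphi)&:=\int_\R\d t\,
\big\langle\e^{-itH}W_-\varphi,f(Q/r)\e^{-itH}W_-\varphi\big\rangle.
\end{align*}
Thus $T_r^+$ and $T_r^-$ are the future and past parts of the free sojourn time
$T_r^0:=T_r^++T_r^-$ in a region of size $r$, and $T_r$ is the sojourn time of the scattering
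state. The usual and symmetrised time delays are
$$
\tau_r^{\rm in}(\varphi):=T_r(\varphi)-T_r^0(\varphi),\qquad
\tau_r(\varphi):=T_r(\varphi)-\tfrac12\big[T_r^0(\varphi)+T_r^0(S\varphi)\big].
$$
The main theorem of \cite{Tie09} (Theorem 4.10 there) states that, for suitable $\varphi$,
\begin{equation}\label{goal}
\lim_{r\to\infty}\tau_r^{\rm in}(\varphi)=\lim_{r\to\infty}\tau_r(\varphi)
=\tfrac12\big\langle\varphi,S^*[A_f,S]\varphi\big\rangle
\end{equation}
as soon as $[F_f(h'(P)),S]\varphi=0$. The second equality holds without this condition
\cite[Thm.~4.3]{Tie09}. The function $F_f$ and the operator $A_f$ are recalled in Section
\ref{averaged}. For radial $f$, the right-hand side of \eqref{goal} is the Eisenbud-Wigner
time delay.

The proof in \cite{Tie09} rests on two separate limit theorems, one for
$T_r^+(\varphi)-T_r^-(\varphi)$ and one for $T_r^0(S\varphi)-T_r^0(\varphi)$ (Theorems 3.3 and
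4.8 there). Large times are controlled by integrating by parts in operator-valued oscillatory
integrals, twice for the first theorem and three times for the second. The later extensions to
abstract selfadjoint operators \cite{RT12a,RT12b} and to unitary operators \cite{ST19} keep the
division into two theorems. We do not treat these abstract settings.

We replace both limit theorems by the expansion
\begin{equation}\label{expansion_intro}
T_r^\pm(\psi)=\tfrac r2\big\langle\psi,F_f(h'(P))\psi\big\rangle
\pm\tfrac12\langle\psi,A_f\psi\rangle+o(1),\qquad r\to\infty,
\end{equation}
proved in Section \ref{integral}. The idea is to regard $f(Q/r)$ as a function of $Q/t$.
Along the free evolution $g(Q/t)$ tends to $g(h'(P))$, and Taylor's formula gives the error,
which is of order $1/t$ (Lemma \ref{velocity}). Integrating this error over time produces
$A_f$. The obstacle is that $1/t$ is not integrable at infinity. However, for $|t|\gg r$ the
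operator $f(Q/r)$ essentially detects only small values of $Q/t$, and the state has no small
velocities. The same lemma then shows that the amplitude of these values is $O(1/|t|)$, so that
their probability is $O(1/t^2)$. This squaring takes the place of all the integrations by
parts. In Section \ref{delay} we obtain \eqref{goal} by applying \eqref{expansion_intro} to
$\varphi$ and to $S\varphi$.

Several ingredients are borrowed. The objects $F_f$, $R_f$ and $A_f$, the Fourier
decomposition of the localization operator and the scaling $t=r\mu$ are taken from
\cite{Tie09}. Lemma \ref{comparison} is a standard step \cite{GT07,Tie09}, which we reprove.
The convergence of $Q/t$ to the velocity, and its use to exclude slow propagation, are
classical (see for instance \cite{Ens83} and \cite[Thm.~7.1.29]{Hor83}). The argument closest
to ours is that of G\'erard and Tiedra de Aldecoa \cite[Appendix]{GT07} for $h(p)=p^2/2$ (see
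also \cite{AC87}). They too subtract the limiting function of the velocity and use dominated
convergence, but they rely on an exact conjugation by $\e^{iQ^2/2t}$ which is special to
quadratic $h$. Lemma \ref{velocity} is our substitute for it. For Schr\"odinger operators, the
role of the term linear in $r$ is known from \cite{SM92,GT07}.

\section{Averaged localization functions}\label{averaged}

This section only fixes definitions. The scalar product is linear in its second argument,
$g'$ and $g''$ denote the gradient and the Hessian of a function $g$, and $\S(X)$ is the
Schwartz space. The Fourier transformation $\F$ is normalised so that
$g(y)=\int_X\underline\d x\,(\F g)(x)\e^{ix\cdot y}$, with $\underline\d x:=(2\pi)^{-d/2}\d x$.

\begin{Assumption}\label{hf}
The function $h:X\to\R$ is of class $C^2$. The function $f\in\S(X)$ is even, and $f(0)=1$.
\end{Assumption}

For $y\in X\setminus\{0\}$ set
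$$
F_f(y):=\int_\R\d\mu\,f(\mu y),\qquad
R_f(y):=\int_0^\infty\frac{\d\mu}\mu\big[f(\mu y)-\chi_{[0,1]}(\mu)\big].
$$
Differentiation under the integral sign shows that both functions are smooth on
$X\setminus\{0\}$, and that
\begin{equation}\label{Rprime}
R_f'(y)=\int_0^\infty\d\mu\,f'(\mu y).
\end{equation}
If $f$ is radial, \eqref{Rprime} gives $R_f'(y)=-y/|y|^2$.

We write $V:=h'(P)$ for the velocity operator, and we work with the set of states
$$
\D:=\big\{\psi\in\H\ \big|\ |Q|\psi\in\H,\ \supp\F\psi\textrm{ is compact, and }
h'\ne0\textrm{ on }\supp\F\psi\big\}.
$$
Let $\psi\in\D$ and $K:=\supp\F\psi$. Since $h$ is a submersion near $K$, the vector $\psi$
lies in the absolutely continuous subspace of $H_0$. In the momentum representation $Q_j$ acts
as $i\partial_j$. Hence $\F Q_j\psi$ is supported in $K$, and for each function $b$ of class
$C^1$ near $K$ one has $b(P)\psi\in\D$ and
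\begin{equation}\label{Leibniz}
Q_jb(P)\psi=b(P)Q_j\psi+i(\partial_jb)(P)\psi.
\end{equation}
In particular the operators $F_f(V)$ and
$$
A_f:=Q\cdot R_f'(V)+R_f'(V)\cdot Q
$$
are defined on $\D$.

\section{Expansion of the sojourn times for $\boldsymbol{H_0=h(P)}$}\label{integral}

Throughout this section Assumption \ref{hf} holds, $\psi\in\D$ is fixed, and $K:=\supp\F\psi$.
For $t\ne0$, the components of
$$
V_t:=\e^{itH_0}(Q/t)\e^{-itH_0}
$$
are commuting selfadjoint operators. For a bounded continuous function $g$ on $X$ we define the
vector
$$
E_t(g):=t\big[g(V_t)-g(V)\big]\psi.
$$
We shall estimate it with the continuous seminorm on $\S(X)$ given by
$$
N(g):=\int_X\underline\d x\,\big(|x|+|x|^2\big)\,|(\F g)(x)|.
$$

\begin{Lemma}\label{velocity}
There is a constant $c$, depending only on $h$ and $\psi$, such that for each $g\in\S(X)$
\begin{equation}\label{bound}
\|E_t(g)\|\le c\,N(g)\qquad\textrm{for all }t\ne0,
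\end{equation}
and
\begin{equation}\label{limit}
\lim_{|t|\to\infty}\langle\psi,E_t(g)\rangle
=\tfrac12\sum_{j\le d}\Big[\big\langle Q_j\psi,(\partial_jg)(V)\psi\big\rangle
+\big\langle\psi,(\partial_jg)(V)Q_j\psi\big\rangle\Big].
\end{equation}
\end{Lemma}

\begin{proof}
Consider first the plane wave $e_x(y):=\e^{ix\cdot y}$, with $x\in X$. Since
$\e^{-ia\cdot Q}P\e^{ia\cdot Q}=P+a$ for $a\in X$, one has
$$
e_x(V_t)=\e^{ith(P)}\e^{ix\cdot Q/t}\e^{-ith(P)}=\e^{ix\cdot Q/t}\e^{it[h(P+x/t)-h(P)]}.
$$
Therefore
\begin{equation}\label{split}
E_t(e_x)=\e^{ix\cdot Q/t}b_{t,x}(P)\psi+t\big(\e^{ix\cdot Q/t}-1\big)\e^{ix\cdot V}\psi,
\end{equation}
where $b_{t,x}(p):=t\big(\e^{it[h(p+x/t)-h(p)]}-\e^{ix\cdot h'(p)}\big)$.

Let $p\in K$, and let $M$ be the maximum of $\|h''\|$ on the set of points at distance at most
$1$ from $K$. If $|x|\le|t|$, Taylor's formula gives $|b_{t,x}(p)|\le\frac M2|x|^2$. If
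$|x|>|t|$, then $|b_{t,x}(p)|\le2|t|\le2|x|$. Taylor's formula also gives
$b_{t,x}(p)\to\frac i2\big(x\cdot h''(p)x\big)\e^{ix\cdot h'(p)}$ as $|t|\to\infty$. So the
first term in \eqref{split} has norm at most $\big(2|x|+\frac M2|x|^2\big)\|\psi\|$, and it
converges to $\frac i2\big(x\cdot h''(P)x\big)\e^{ix\cdot V}\psi$.

For the second term, \eqref{Leibniz} shows that $\e^{ix\cdot V}\psi\in\D$ and
\begin{equation}\label{commute}
(x\cdot Q)\e^{ix\cdot V}\psi
=\e^{ix\cdot V}(x\cdot Q)\psi-\big(x\cdot h''(P)x\big)\e^{ix\cdot V}\psi.
\end{equation}
By the spectral theorem for $x\cdot Q$, the second term converges to
$i(x\cdot Q)\e^{ix\cdot V}\psi$, and its norm is at most
$\|(x\cdot Q)\e^{ix\cdot V}\psi\|\le|x|\,\big\||Q|\psi\big\|+M|x|^2\|\psi\|$.

Adding the two terms, and eliminating $h''$ from the limit by \eqref{commute}, we obtain
$$
\|E_t(e_x)\|\le c\big(|x|+|x|^2\big),\qquad
\lim_{|t|\to\infty}E_t(e_x)
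=\tfrac i2\big[(x\cdot Q)\e^{ix\cdot V}+\e^{ix\cdot V}(x\cdot Q)\big]\psi.
$$
Since $\partial_je_x=ix_je_x$, the second relation gives \eqref{limit} for $g=e_x$. For
$g\in\S(X)$, Fourier inversion gives $E_t(g)=\int_X\underline\d x\,(\F g)(x)E_t(e_x)$ and
$\partial_jg=\int_X\underline\d x\,(\F g)(x)\,\partial_je_x$. Then \eqref{bound} follows by
integration, and \eqref{limit} by dominated convergence.
\end{proof}

\begin{Theorem}\label{expansion}
Let Assumption \ref{hf} hold and let $\psi\in\D$. Then the integrals $T_r^\pm(\psi)$ converge
absolutely for $r\ge1$, and
\begin{equation}\label{two_terms}
T_r^\pm(\psi)=\tfrac r2\big\langle\psi,F_f(V)\psi\big\rangle
\pm\tfrac12\langle\psi,A_f\psi\rangle+o(1)\qquad\textrm{as }r\to\infty.
\end{equation}
\end{Theorem}

\begin{proof}
Write $f_\mu(y):=f(\mu y)$ for $\mu>0$.

(i) We claim that, with a constant independent of $t$ and $\mu$,
\begin{equation}\label{domination}
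\mu^{-1}\big|\langle\psi,E_t(f_\mu)\rangle\big|\le{\rm Const.}\,\min\{1,\mu^{-2}\}
\qquad\textrm{whenever }|t|\ge\mu>0.
\end{equation}
For $\mu\le1$ this follows from \eqref{bound}, because
$$
N(f_\mu)=\int_X\underline\d x\,\big(\mu|x|+\mu^2|x|^2\big)|(\F f)(x)|\le\mu N(f).
$$

Now let $\mu\ge1$. The compact set $h'(K)$ does not contain $0$. So we can fix a real function
$\theta\in C^\infty_{\rm c}(X)$ which vanishes on $h'(K)$ and equals $1$ on a ball
$\{|y|\le\delta\}$, $\delta>0$. We split $f_\mu=\theta^2f_\mu+(1-\theta^2)f_\mu$.

Since $\theta(V)\psi=0$, one has $\theta(V_t)\psi=t^{-1}E_t(\theta)$. Hence \eqref{bound} gives
$$
\big|\langle\psi,E_t(\theta^2f_\mu)\rangle\big|
=|t|\,\big|\big\langle\theta(V_t)\psi,f_\mu(V_t)\theta(V_t)\psi\big\rangle\big|
\le\frac{c^2N(\theta)^2\|f\|_\infty}{|t|}\le\frac{\rm Const.}\mu\,.
$$
The function $1-\theta^2$ vanishes for $|y|\le\delta$ and is bounded together with all its
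derivatives. Moreover
$|(\partial^\alpha f_\mu)(y)|\le C_{\alpha,n}\,\mu^{|\alpha|-n}|y|^{-n}$ for every multi-index
$\alpha$ and every $n\ge0$. Taking $n$ large, we see that the family
$\{\mu(1-\theta^2)f_\mu\}_{\mu\ge1}$ is bounded in $\S(X)$. So \eqref{bound} also gives
$\big|\big\langle\psi,E_t\big((1-\theta^2)f_\mu\big)\big\rangle\big|\le{\rm Const.}\,\mu^{-1}$,
and \eqref{domination} is proved.

(ii) Let $r\ge1$ and substitute $t=\pm r\mu$ in $T_r^\pm(\psi)$. Since $f$ is even,
$$
\e^{itH_0}f(Q/r)\e^{-itH_0}=f_\mu(V_t)\qquad\textrm{and}\qquad
\int_0^\infty\d\mu\,\langle\psi,f_\mu(V)\psi\rangle=\tfrac12\langle\psi,F_f(V)\psi\rangle.
$$
The last integral converges absolutely because $|h'|\ge\delta$ on $K$. Together with
\eqref{domination}, this shows that $T_r^\pm(\psi)$ converges absolutely and that
$$
T_r^\pm(\psi)-\tfrac r2\langle\psi,F_f(V)\psi\rangle
=\pm\int_0^\infty\frac{\d\mu}\mu\,\big\langle\psi,E_{\pm r\mu}(f_\mu)\big\rangle.
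$$
By \eqref{limit}, \eqref{domination} and dominated convergence, the right-hand side tends as
$r\to\infty$ to
$$
\pm\tfrac12\sum_{j\le d}\int_0^\infty\d\mu\,
\Big[\big\langle Q_j\psi,(\partial_jf)(\mu V)\psi\big\rangle
+\big\langle\psi,(\partial_jf)(\mu V)Q_j\psi\big\rangle\Big].
$$
Fubini's theorem applies in the momentum representation, again because $|h'|\ge\delta$ on $K$.
By \eqref{Rprime}, the limit equals $\pm\frac12\langle\psi,A_f\psi\rangle$.
\end{proof}

\begin{Remark}
Subtracting the two formulas \eqref{two_terms} gives the integral formula of
\cite[Thm.~3.3]{Tie09}, namely $T_r^+(\psi)-T_r^-(\psi)\to\langle\psi,A_f\psi\rangle$. Adding
them gives
\begin{equation}\label{free}
T_r^0(\psi)=r\langle\psi,F_f(V)\psi\rangle+o(1),
\end{equation}
which replaces \cite[Thm.~4.8]{Tie09}.
\end{Remark}

\section{Time delay}\label{delay}

We now bring in the selfadjoint operator $H$. The symbol $P_{\rm ac}(\cdot)$ denotes the
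projection onto the absolutely continuous subspace.

\begin{Assumption}\label{wave}
The limits $W_\pm:=\slim_{t\to\pm\infty}\e^{itH}\e^{-itH_0}P_{\rm ac}(H_0)$ exist, and both
have range $P_{\rm ac}(H)\H$.
\end{Assumption}

We use only the following standard consequences: the operators $W_\pm$ and $S$ are isometric on
$P_{\rm ac}(H_0)\H$, one has $\e^{-itH}W_\pm=W_\pm\e^{-itH_0}$, and $W_+S=W_-$.

\begin{Lemma}\label{comparison}
Let Assumptions \ref{hf} and \ref{wave} hold. Let $\varphi\in\D$ satisfy $S\varphi\in\D$ and
\begin{equation}\label{L1}
\big\|(W_--1)\e^{-itH_0}\varphi\big\|\in\lone(\R_-,\d t),\qquad
\big\|(W_+-1)\e^{-itH_0}S\varphi\big\|\in\lone(\R_+,\d t).
\end{equation}
Then $T_r(\varphi)$ converges absolutely for $r\ge1$, and
$$
T_r(\varphi)=T_r^-(\varphi)+T_r^+(S\varphi)+o(1)\qquad\textrm{as }r\to\infty.
$$
\end{Lemma}

\begin{proof}
The vectors $u(t):=\e^{-itH}W_-\varphi$, $u_-(t):=\e^{-itH_0}\varphi$ and
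$u_+(t):=\e^{-itH_0}S\varphi$ all have norm $\|\varphi\|$, and $u(t)=W_\pm u_\pm(t)$. Hence
$$
\big|\langle u(t),f(Q/r)u(t)\rangle-\langle u_\pm(t),f(Q/r)u_\pm(t)\rangle\big|
\le2\|f\|_\infty\|\varphi\|\,\big\|(W_\pm-1)u_\pm(t)\big\|.
$$
The right-hand side is independent of $r$ and integrable on $\R_\pm$. With Theorem
\ref{expansion}, this gives the absolute convergence. The left-hand side tends to
$\big|\|u(t)\|^2-\|u_\pm(t)\|^2\big|=0$ as $r\to\infty$, since $f(Q/r)\to1$ strongly. Dominated
convergence on each half-line finishes the proof.
\end{proof}

The main theorem is now a matter of adding up.

\begin{Theorem}\label{main}
Let Assumptions \ref{hf} and \ref{wave} hold. Let $\varphi\in\D$ satisfy $S\varphi\in\D$ and
\eqref{L1}. Then, as $r\to\infty$,
\begin{align}
\tau_r(\varphi)&=\tfrac12\big\langle\varphi,S^*[A_f,S]\varphi\big\rangle+o(1),\label{sym}\\
\tau_r^{\rm in}(\varphi)&=\tfrac r2\big\langle\varphi,S^*[F_f(V),S]\varphi\big\rangle
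+\tfrac12\big\langle\varphi,S^*[A_f,S]\varphi\big\rangle+o(1).\label{usual}
\end{align}
Thus $\tau_r^{\rm in}(\varphi)$ has a finite limit if and only if
$\langle\varphi,S^*[F_f(V),S]\varphi\rangle=0$. In that case, and in particular if
$[F_f(V),S]\varphi=0$, one has
$$
\lim_{r\to\infty}\tau_r^{\rm in}(\varphi)=\lim_{r\to\infty}\tau_r(\varphi)
=\tfrac12\big\langle\varphi,S^*[A_f,S]\varphi\big\rangle.
$$
\end{Theorem}

\begin{proof}
Lemma \ref{comparison} and Theorem \ref{expansion} give
\begin{align*}
T_r(\varphi)
&=\tfrac r2\big[\langle S\varphi,F_f(V)S\varphi\rangle+\langle\varphi,F_f(V)\varphi\rangle\big]\\
&\quad+\tfrac12\big[\langle S\varphi,A_fS\varphi\rangle-\langle\varphi,A_f\varphi\rangle\big]
+o(1).
\end{align*}
Since $S^*S\varphi=\varphi$, one has
$\langle S\varphi,BS\varphi\rangle-\langle\varphi,B\varphi\rangle
=\langle\varphi,S^*[B,S]\varphi\rangle$ for $B=A_f$ and for $B=F_f(V)$. In view of
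\eqref{free}, subtracting $\frac12[T_r^0(\varphi)+T_r^0(S\varphi)]$ gives \eqref{sym}, and
subtracting $T_r^0(\varphi)$ gives \eqref{usual}.
\end{proof}

\begin{Remark}
Theorem \ref{main} contains Theorems 4.3 and 4.10 of \cite{Tie09}. The hypotheses of those
theorems include Assumptions \ref{hf} and \ref{wave} and condition \eqref{L1}. They also
require that $|h(p)|\to\infty$ as $|p|\to\infty$, and that each $\psi\in\{\varphi,S\varphi\}$
satisfy $|Q|^2\psi\in\H$ and $\eta(H_0)\psi=\psi$ for some $\eta\in C^\infty_{\rm c}(\R)$ whose
support contains no critical value of $h$. Then $\supp\F\psi$ lies in the compact set
$h^{-1}(\supp\eta)$, on which $h'\ne0$. So $\varphi,S\varphi\in\D$.

The other hypotheses of \cite{Tie09} are not needed. These are the third derivatives of $h$,
the bounds of hypoelliptic type, the local $H$-smoothness of weights, and the conditions
$f\ge0$ and $f=1$ near $0$. As in \cite{Tie09}, characteristic functions $f$ are not covered.
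\end{Remark}

It remains to write the limit in Eisenbud-Wigner form. For radial $f$, the operator $A_f$
equals
$$
A:=-\Big(Q\cdot\frac V{|V|^2}+\frac V{|V|^2}\cdot Q\Big).
$$
The additional hypotheses below are those under which the formula is stated in
\cite[Rem.~4.4]{Tie09}.

\begin{Corollary}
In the situation of Theorem \ref{main}, let $f$ be radial and let $H_0$ be purely absolutely
continuous. Let $\U:\H\to\int^\oplus_{\sigma(H_0)}\d\lambda\,\H_\lambda$ be a spectral
transformation for $H_0$ in which $A$ acts on $\varphi$ and $S\varphi$ as
$-2i\frac\d{\d\lambda}$. Assume that the scattering matrix $S(\lambda)$ is strongly
continuously differentiable on the support of $\U\varphi$. Then
$$
\lim_{r\to\infty}\tau_r(\varphi)=\int_{\sigma(H_0)}\d\lambda\,
\Big\langle(\U\varphi)(\lambda),
-iS(\lambda)^*\frac{\d S(\lambda)}{\d\lambda}(\U\varphi)(\lambda)\Big\rangle_{\H_\lambda}.
$$
If $[F_f(V),S]\varphi=0$, then $\tau_r^{\rm in}(\varphi)$ has the same limit.
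\end{Corollary}

\begin{proof}
The product rule gives
$\big(\U[A,S]\varphi\big)(\lambda)=-2i\frac{\d S(\lambda)}{\d\lambda}(\U\varphi)(\lambda)$.
Insert this into Theorem \ref{main}.
\end{proof}

\end{document}
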